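\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ques}{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\ev}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{A scaling limit for walks that avoid\\ their past convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a non-Gaussian process $X$ by requiring that the
Dirichlet energies of its running concave majorant and convex
minorant differ by a Brownian motion. We show that $X$ is the
scaling limit of both the rancher and the critical extremal
investor of Angel, Benjamini and Vir\'ag, when random steps occur
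at rate $p=n^{-\theta}$ with $1/3<\theta<1$. The fluctuations have
order $n^{3/4}p^{1/4}$. The proof rests on a deterministic limit
theorem for planar paths that avoid their past convex hull.
\end{abstract}

\section{Introduction}

Let $x_0=o,x_1,x_2,\ldots$ be points of the plane. Write $R_k$ for
the convex hull of $x_0,\ldots,x_k$, called the {\bf ranch}, and
$T_k$ for the closed cone spanned by $R_k-x_k$. The path is {\bf
legal} if $x_{k+1}-x_k\notin T_k$ for all $k$. After an arbitrary
first unit step, the legal unit steps form an arc of the circle. At
each time, independently with probability $p$, the {\bf
$p$-rancher} takes a step that is uniform on this arc. We call this
a {\bf kick}. Otherwise he takes a {\bf calm} step, to the midpoint
of the arc. Given the ranch, the mean step points the same way for
every $p$, so $p$ measures the amount of noise.

The case $p=1$ is the rancher of Angel, Benjamini and Vir\'ag
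\cite{ABV}, who proved that its lim sup speed is positive. Zerner
\cite{Z} did the same for the lim inf speed, and Comets, Menshikov
and Wade \cite{CMW} found a limiting speed and direction for a
version with finite memory. The prudent walk, a lattice relative,
has a known limit on the ballistic scale \cite{BFV}.

We are concerned with fluctuations. Let $(u_k,y_k)$ be the
coordinates of $x_k$ after rotating $x_n$ onto the positive first
axis, and let $w_n=\max_{k\le n}|y_k|$ be the width. On the basis
of simulations it was conjectured in \cite{ABV} that $w_n$ grows
like $n^{3/4}$, both for the rancher and for a one-dimensional
model, the extremal investor. That paper also asks for the scaling
limit of the path. The works above offer no candidate.

In Section \ref{limit} we define a process $X$ by an equation
driven by Brownian motion. Our main result, in Section
\ref{rancher}, is that if $p=n^{-\theta}$ with $1/3<\theta<1$, then
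$$
 n^{-3/4}p^{-1/4}\,y_{\lfloor nt\rfloor}\ \Rightarrow\
 \mbox{const}\cdot X(t).
$$
Here and below $\Rightarrow$ denotes convergence in law in the
uniform norm on $[0,1]$. One kick moves the rancher sideways by
about $p^{-1/2}$ before the next one arrives, so the theorem says
that $N=np$ kicks move him $N^{3/4}$ times as far. In Section
\ref{investor} we show that the extremal investor with rare shocks
has the same limit. Weakening the noise as $n$ grows is in the
spirit of the intermediate disorder regime for polymers \cite{AKQ}.

Both results follow from a theorem in Section \ref{fence}, which
recovers a legal path from the lengths of the two sides of its
fence. That section also gives walks with a fixed transition rule
that converge to $X$ on the scale $n^{3/4}$. We do not prove the
conjectures of \cite{ABV} at $p=1$. What is missing for the rancher
is described in Section \ref{questions}.

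\section{The limit process}\label{limit}

For a function $f$ on $[0,1]$ with $f(0)=0$, let $\hat f_t$ and
$\check f_t$ be the concave majorant and the convex minorant of its
restriction to $[0,t]$. If $f$ is H\"older with exponent
$\gamma>1/2$, their derivatives at $u$ are
$O(\min(u,t-u)^{\gamma-1})$, and we can define
$$
 \En_t(f)={1\over2}\int_0^t
 \left(\hat f_t'(u)^2-\check f_t'(u)^2\right)du .
$$
Adding a linear function to $f$ does not change $\En_t(f)$. We
write $\osc$ for maximum minus minimum.

\begin{thm}\label{wellposed}
Let $b:[0,1]\to\R$ be H\"older with an exponent above $1/3$, and
let $b(0)=0$. There is exactly one function $f$ that is H\"older
with an exponent above $2/3$ and satisfies
$$
 f(0)=f(1)=0,\qquad \En_t(f)=b(t)\quad\mbox{for all }t.
$$
The map $b\mapsto f$ is measurable, and $\max f^2\le 50\osc b$.
\end{thm}

We define $X$ to be the solution when $b$ is a standard Brownian
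motion $B$. Stretching time by $T$ and height by $T^{3/4}$
multiplies $\En$ by $T^{1/2}$, as Brownian scaling requires. This
is the source of the exponent. The last bound in the theorem gives
$\pr[\max|X|>a]\le Ce^{-ca^4}$. Since $X$ is symmetric and nonzero,
it is not Gaussian. In particular it is not a fractional Brownian
bridge.

We prove uniqueness here, and the other claims at the end of
Section \ref{fence}. The idea is to write $\En$ as an integral of
running maxima and minima, and to use the $L^1$ inequality of
Hilpert \cite{H} from the theory of hysteresis. Our functions are
rough, which leaves an error at the times when two solutions cross.
We remove it by averaging over a linear tilt.

\begin{proof}[Proof of uniqueness]
Let $f$ and $\tilde f$ be solutions, both H\"older with exponent
$\gamma\in(2/3,1)$. Set
$$
 M_t(s)=\max_{u\le t}(f(u)-su),\qquad m_t(s)=\min_{u\le t}(f(u)-su),
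$$
and define $\tilde M,\tilde m$ in the same way. We have
$M_t(s)=\int_0^t(\hat f_t'-s)^+$ and
$f(t)-st-m_t(s)=\int_0^t(\check f_t'-s)^+$. The integral over $s$
of $(a-s)^+-(-s)^+-a\one(s<0)$ is $a^2/2$, and
$\int\hat f_t'=\int\check f_t'$. Therefore
\begin{equation}\label{legendre}
 \En_t(f)=\int_\R\left(M_t(s)+m_t(s)-f(t)+st\right)ds .
\end{equation}
Let $\kappa=\gamma/(1-\gamma)>2$. For $s>0$, both $M_t(s)$ and
$f(t)-st-m_t(s)$ lie between $0$ and
$\sup_u(Cu^\gamma-su)=O(s^{-\kappa})$. The case $s<0$ is similar,
so the integrand is $O(|s|^{-\kappa})$.

Fix $T\in(0,1]$ and $c_0>0$. For $|c|\le c_0$ we compare $f$ with
$\tilde f(t)+ct$. Put
$$
 \delta(t)=f(t)-\tilde f(t)-ct,\qquad
 \delta M_t(s)=M_t(s)-\tilde M_t(s-c),
$$
and define $\delta m$ likewise. For large $K$, (\ref{legendre})
gives
$$
 Q(t):=\int_{-K}^K\left(\delta M_t(s)+\delta m_t(s)\right)ds
 =2K\delta(t)+O(K^{1-\kappa}).
$$
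So $Q$ and $\delta$ have the same sign unless $|\delta|\le
r:=CK^{-\kappa}$.

Fix $s$. At times when $M(s)$ increases we have $\delta\ge\delta
M$, and at times when $\tilde M(s-c)$ increases we have
$\delta\le\delta M$. The chain rule for continuous functions of
bounded variation gives Hilpert's inequality
$$
 d(\delta M)^+=\one(\delta M>0)\,d(\delta M)
 \le\one(\delta>0)\,d(\delta M).
$$
The same holds for $\delta m$. Let
$S_\pm=\int_{-K}^K\left((\delta M_T)^\pm+(\delta m_T)^\pm\right)ds$.
Integrating, we get $S_+\le\int_0^T\one(\delta>0)\,dQ$. Also
$Q(T)=S_+-S_-$ and $Q(T)^+=\int_0^T\one(Q>0)\,dQ$. Hence
$$
 \min(S_+,S_-)=S_+-Q(T)^+\le\int_0^T\one(|\delta|\le r)\,|dQ| .
$$
We have $|dQ|\le dV$, where
$$
 V(t)=\int_{-2K}^{2K}(M_t-m_t+\tilde M_t-\tilde m_t)\,ds
 \le C(K^2t+Kt^\gamma)
$$
does not depend on $c$. For given $t$, the set of $c$ with
$|\delta(t)|\le r$ has length at most $2r/t$. Integration by parts
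now gives
$$
 \int_{-c_0}^{c_0}\min(S_+,S_-)\,dc\le C\int_0^T\min(1,r/t)\,dV
 \le C\left(rK^2\log(1/r)+Kr^\gamma\right).
$$
The right side tends to $0$ as $K\to\infty$, because $\kappa>2$ and
$\kappa\gamma>1$. The left side is nondecreasing in $K$, so it is
zero. Thus for almost every $c$ the functions $\delta M_T$ and
$\delta m_T$ are both nonnegative on $\R$ or both nonpositive on
$\R$. Since $\delta M_T(s)\to\delta(T)$ as $s\to-\infty$, the sign
is that of $\delta(T)$. Letting $c$ tend to $c_T=(f(T)-\tilde
f(T))/T$ from both sides, we obtain
\begin{equation}\label{samehull}
 M_T(s)=\tilde M_T(s-c_T),\qquad m_T(s)=\tilde m_T(s-c_T)
 \qquad\mbox{for all }s,T.
\end{equation}

It remains to show that the continuous function $T\mapsto c_T$ is
constant. Suppose $f$ is not linear on $[0,T]$, say it goes above
its chord. Then $M_T(s_0)>0$ for some $s_0>f(T)/T$. For $(t,s)$
near $(T,s_0)$ the maxima defining $M_t(s)$ and $\tilde M_t(s-c_T)$
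are attained away from $0$ and $T$. They are therefore independent
of $t$ and strictly decreasing in $s$, and (\ref{samehull}) forces
$c_t=c_T$ for $t$ near $T$. If $f$ is linear on $[0,T]$, then so is
$\tilde f$ by (\ref{samehull}), and $c_t$ is constant on $(0,T]$.
Hence $c_T=c_1=0$ for all $T$.
\end{proof}

\section{From the fence to the path}\label{fence}

Consider a legal path. Vertices will be extreme points, and a
segment counts as a polygon with two edges. The tip $x_k$ is a
vertex of $R_k$, with angle $g_k<\pi$. The sign $+$, or ``left'',
refers to the counterclockwise direction from the tip, and $-$, or
``right'', to the clockwise one. Let $\ell_k^\pm$ be the lengths of
the two edges at the tip, and $e_k^\pm$ the unit vectors pointing
along them towards the tip.

Let $z$ be a legal next position, and let $v^\pm$ be its neighbors
in the new ranch. The step removes an arc of $\partial R_k$ that
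joins $v^-$ to $v^+$ and contains $x_k$. The amounts of fence added
on the two sides are
$$
 \Delta^\pm(z)=|z-v^\pm|-(\mbox{length of the removed arc from
 $x_k$ to $v^\pm$}).
$$
For the first step put $\Delta^\pm=|x_1|$. Let $L_k^\pm$ be the sum
of $\Delta^\pm$ over the first $k$ steps, and set
$$
 P_k=L_k^++L_k^-,\qquad Z_k=L_k^+-L_k^- .
$$
Then $P_k$ is the perimeter of $R_k$. The level curves of
$\Delta^\pm$ are involutes of the ranch, which are also used in the
study of steepest descent curves \cite{LMV}.

The gradient of $\Delta^\pm$ is the unit vector from $v^\pm$ to
$z$. It stays continuous when $v^\pm$ changes. So $\Delta^\pm$ is
convex and $1$-Lipschitz along rays from $x_k$. If $e=z-x_k$ is a
unit vector and $v^\pm\neq x_k$, then convexity and the triangle
inequality give
\begin{equation}\label{onestep}
 e\cdot e_k^\pm\le\Delta^\pm\le|\ell_k^\pm e_k^\pm+e|-\ell_k^\pm .
\end{equation}

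\begin{thm}\label{transfer}
Fix $\beta\in(1/3,1)$, $A\ge1$, and $b$ as in Theorem
\ref{wellposed}. For a sequence of values $\ep\to0$ consider finite
legal paths, scaled to have final perimeter $2$. Put $t_k=P_k/2$
and $\tau=(\log\ep)^{-2}$. Suppose that
$\max_k|Z_k/\ep^2-b(t_k)|\to0$, and that for all $k<l$
\begin{equation}\label{holder}
 |Z_l-Z_k|\le A\ep^2\left((t_l-t_k)^\beta+\tau\right),\qquad
 P_{k+1}-P_k\le A\ep^2\tau .
\end{equation}
Then the equation of Theorem \ref{wellposed} has a solution $f$,
and
$$
 \max_k\left(|u_k-t_k|+|y_k/\ep-f(t_k)|\right)\to0 .
$$
\end{thm}

The idea of the proof is that $Z$ is nearly the difference in
length between the two sides of the ranch, and that for a thin
ranch this difference is $\En$. A sideways deviation $w$ over a
distance $r$ costs about $w^2/r$ in length, the relation that links
the two fluctuation exponents of first passage percolation
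\cite{NP}. The difficulty is that the costs on the two sides might
cancel. Lemmas \ref{vertex} and \ref{shape} below show that they
cannot cancel at all times.

\begin{proof}
Let $\gamma=(1+\beta)/2$. For small $\ep$, Lemma \ref{shape}
applies to every initial piece of the path, with $\rho=2A\ep^2\tau$
and $\eta=\tau^{1/\beta}$. In its notation,
$$
 \omega(r)=2A\ep^2(\eta+r)^\beta,\qquad
 \Phi(r)\le C\ep(\eta+r)^\gamma,\qquad
 \rho\log(2\eta/\rho)=o(\ep^2).
$$
By Lemma \ref{vertex}(c), for $k\le l$ the projection of $x_k$ on
the direction of $x_l$ is $t_k+O(\ep)$. In particular
$u_k=t_k+O(\ep)$.

Let $k<l$ and $r=t_l-t_k+\ep$. By (\ref{envelope}), $x_k$ is within
$C\Phi(r)$ of the line $ox_l$. If $t_l$ exceeds a large multiple of
$\ep$, then (\ref{envelope}) also shows that this line has slope
$O(\Phi(t_l)/t_l)$. Since $\Phi$ is concave, we get
$$
 |y_l-y_k|\le C\Phi(r)+Cr\,\Phi(t_l)/t_l\le C\Phi(r).
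$$
For smaller $t_l$ both $y_k$ and $y_l$ are $O(\Phi(\ep))$. So in
all cases $|y_l-y_k|\le C\ep(t_l-t_k+o(1))^\gamma$. By the
Arzel\`a--Ascoli argument, every subsequence has a further one
along which $\max_k|y_k/\ep-f(t_k)|\to0$, where $f$ is
$\gamma$-H\"older and $f(0)=f(1)=0$.

Fix $t\in(0,1]$ and $d\in(0,t/2)$, and choose $m$ with $t_m\to t$.
Rotate $x_m$ onto the first axis and divide the second coordinate
by $\ep$. Then $R_m$ converges to the convex hull of the graph of
$f(s)-sf(t)/t$ on $[0,t]$. By concavity and convexity, the slopes
of its upper and lower boundaries converge almost everywhere and
boundedly on compact subsets of $(0,t)$. Divide (\ref{lengths}) by
$\ep^2$ and expand the square roots. In the limit $\ep\to0$ the
error term is $O(d^\beta)$, and letting $d\to0$ gives
$b(t)=\En_t(f)$. As $\gamma>2/3$, the uniqueness proved in Section
\ref{limit} shows that $f$ does not depend on the subsequence.
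\end{proof}

For the two lemmas, fix a legal path $x_0,\ldots,x_n$, and let
$x_q$ be the vertex of $R_n$ with the smallest index. The points
$x_q$ and $x_n$ cut $\partial R_n$ into a left side and a right
side.

\begin{lemma}\label{vertex}
(a) The indices of the vertices increase along each side. If $x_k$,
$k>q$, is a vertex of the side $\pm$, then the part of that side
from $x_k$ to $x_n$ has length $L_n^\pm-L_k^\pm$.

(b) If $x_k$ is a vertex of one side and $[x_j,x_l]$ is an edge of
the other, with $j<k<l$, then
\begin{equation}\label{excess}
 |x_j-x_k|+|x_k-x_l|-|x_j-x_l|\le|Z_l-Z_k| .
\end{equation}
In particular, if $g_n>0$ and $x_k$ is the neighbor of $x_n$ with
the larger index, then $(1-\cos g_n)|x_n-x_k|\le|Z_n-Z_k|$.

(c) Let $W=(P_n\osc_{k\le n}Z_k)^{1/2}$. Then $R_n$ lies within
$5W$ of the segment $[o,x_n]$, and $0\le P_n-2|x_n|\le10\pi W$.
\end{lemma}

\begin{proof}
(a) A step inserts a new largest index next to the previous largest
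one in the cyclic list of vertices, and then deletes some entries.
So the list stays unimodal, which is the first claim.

For a vertex $v\ne x_m$ of $R_m$, let $\lambda_m^\pm(v)$ be the
length of the boundary arc from the tip to $v$ in the direction
$\pm$. While $v$ remains a vertex, $\lambda^\pm(v)$ has the same
increments as $L^\pm$. The order in which two surviving vertices
are met from the tip does not change. Applying this to $x_k$ and
$x_q$, we see that $x_k$ was the neighbor $v^\pm$ of $x_{k+1}$.
Therefore $\lambda_m^\pm(x_k)=L_m^\pm-L_k^\pm$ for $k<m\le n$.

(b) Say $x_k$ is on the right. Since $[x_j,x_l]$ is also an edge of
$R_l$,
\begin{align*}
 L_l^+-L_k^+&=\lambda_l^+(x_j)-\lambda_k^+(x_j)
 \le|x_j-x_l|-|x_j-x_k|,\\
 L_l^--L_k^-&=\lambda_l^-(x_k)\ge|x_k-x_l| .
\end{align*}
Subtracting gives (\ref{excess}). For the last claim take $l=n$ and
use $|x_j-x_k|\ge|x_j-x_n|-|x_k-x_n|\cos g_n$.

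(c) Let $h=\dist(x_k,[x_j,x_l])$. If the nearest point is interior
to the edge, the left side of (\ref{excess}) is at least
$h^2/(2|x_k-x_l|)$ by Pythagoras. If it is an endpoint, the left
side is at least $h$, which is larger. The chord $[x_q,x_n]$
separates the two sides, so
\begin{equation}\label{chord}
 \dist(x_k,[x_q,x_n])^2\le2\,|Z_l-Z_k|\,|x_k-x_l| .
\end{equation}
Hence $R_n$ is within $W$ of the chord. It follows that
$P_n\le2|x_n-x_q|+2\pi W$, so the lengths of the two sides differ
by at most $2\pi W$.

The point $x_q$ was a neighbor $v^\pm$ of $x_{q+1}$, and for that
sign $\lambda_n^\pm(x_q)=L_n^\pm-L_q^\pm$. Since
$\lambda_n^++\lambda_n^-=P_n$, we get
\begin{equation}\label{sides}
 \lambda_n^+(x_q)-\lambda_n^-(x_q)=Z_n-Z_q\mp P_q .
\end{equation}
We may assume $\osc Z\le W$, since otherwise $W>P_n$ and (c) is
trivial. Then $|x_q|\le P_q/2\le4W$, which gives the first claim.
The second follows by comparing perimeters.
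\end{proof}

\begin{lemma}\label{shape}
Let $0<\beta<1$ and $0<\rho\le\eta$, and put
$$
 \omega(r)=\rho(1+r/\eta)^\beta,\qquad
 \Phi(r)=\sqrt{(\rho+r)\,\omega(r)} .
$$
Suppose that $P_{k+1}-P_k\le\rho$ and $|Z_l-Z_k|\le\omega(P_l-P_k)$
for all $k<l\le n$. Take coordinates with $x_n=(D,0)$, $D>0$, and
let $F_+$ and $F_-$ be the upper and lower boundaries of $R_n$ over
$[0,D]$. Then
\begin{equation}\label{envelope}
 |y|\le C\,\Phi(\min(|u|,|D-u|))\qquad\mbox{for all }(u,y)\in R_n,
\end{equation}
and for $\rho\le d\le D/2$,
\begin{equation}\label{lengths}
 Z_n=\int_d^{D-d}\left(\sqrt{1+F_+'^2}-\sqrt{1+F_-'^2}\right)du
 +O\left(\omega(d)+\rho\log{2\eta\over\rho}\right).
\end{equation}
The constants depend only on $\beta$.
\end{lemma}

\begin{proof}
By scaling take $\rho=1$. The function $\Phi$ is concave and
increasing. With $\gamma=(1+\beta)/2$ we have
$1\le\Phi(r)\le(1+r)^\gamma$, and $\Phi(sr)\le s^\gamma\Phi(r)$ for
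$s\ge1$. By Lemma \ref{vertex}(c) there is $C_0$ such that $P_m\ge
C_0$ implies $|x_m|\ge P_m/4$. If $D$ is bounded then so is $P_n$,
and both claims are trivial. So we assume that $D$ is large.

{\it The end near $o$.} If $m<l$ and $C_0\le P_m\le P_l\le3P_m$,
then by Lemma \ref{vertex}(c) the angle between $x_m$ and $x_l$ is
at most $C\Phi(P_m)/P_m$. Summing over successive doublings of the
perimeter gives the same bound for the angle between $x_m$ and
$x_n$. After enlarging $C_0$, we get $u_m\ge P_m/8$ and $|y_m|\le
C\Phi(P_m)$ whenever $P_m\ge C_0$. So the whole path lies in a
convex region of the form
\begin{equation}\label{back}
 u\ge-C,\qquad |y|\le C\Phi(u+C),
\end{equation}
and so does $R_n$. A vertex $x_m$ minimizing $u$ has $u_m\le0$, and
therefore $P_q\le P_m<C_0$.

{\it The end near $x_n$.} Let $x_k$, $k<n$, be a vertex with
$u_k>D/2$, and put $r=P_n-P_k$. Let $\Gamma$ be the part of its
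side from $x_k$ to $x_n$. By Lemma \ref{vertex}(a), the length of
$\Gamma$ is within $\omega(r)/2$ of $r/2$. Applying (\ref{chord})
to the vertices of $\Gamma$, and using $|x_q|\le C$, we see that
$\Gamma$ lies within $C\Phi(r)$ of $[o,x_n]$.

The part of $\partial R_n$ where $u<\min(u_k,D)$ is an arc that
contains $x_q$ but neither $x_k$ nor $x_n$, so it misses $\Gamma$.
Hence $\Gamma$ lies in a rectangle with sides $|D-u_k|+C\Phi(r)$
and $C\Phi(r)$. A convex arc is no longer than the perimeter of a
rectangle containing it. Since $\Phi$ is sublinear, this gives
$r\le C(1+|D-u_k|)$, and so
$$
 \dist(x_k,[o,x_n])\le C\Phi(|D-u_k|).
$$
Thus $x_k$ satisfies (\ref{back}) with $D-u$ in place of $u$, for a
suitable $C$. Vertices with $u\le D/2$ do so by (\ref{back})
itself. By convexity so does all of $R_n$, and (\ref{envelope})
follows.

{\it The lengths.} By (\ref{sides}) and $P_q<C_0$, the lengths of
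the left and right sides differ by $Z_n+O(1)$. The parts of
$\partial R_n$ with $u\le C_0$ and with $u\ge D-C_0$ have bounded
length, and contain $x_q$ and $x_n$ respectively. Between them, the
left and right sides are the graphs of $F_+$ and $F_-$. The
functions $F_+$ and $-F_-$ are concave and nonnegative, so with
$s=\min(u,D-u)$ we have $|F_\pm'(u)|\le|F_\pm(u)|/s\le C\Phi(s)/s$.
The error in (\ref{lengths}) is therefore at most
$$
 C+C\int_1^d{\Phi(s)^2\over s^2}\,ds
 \le C\left(\omega(d)+\log2\eta\right). \qedhere
$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{wellposed}]
Start with a step of length $3/2$. We claim that any sequence of
pairs $(\Delta^+,\Delta^-)\in[1,2]^2$ can then be realized by legal
steps. Suppose $\ell_k^\pm\ge1$. Each legal ray from $x_k$ has one
point $z$ where $\Delta^++\Delta^-$ takes the required value, and
$z$ depends continuously on the ray. As the ray approaches the left
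edge, we have $\Delta^-=|z-x_k|$ and
$$
 \Delta^++\Delta^-\le2\dist(z,R_k)\le2(|z-x_k|-\ell_k^+)+o(1).
$$
So $\Delta^+-\Delta^-\le-2+o(1)$ there. At the right edge it is at
least $2-o(1)$. Some ray therefore gives the required difference,
and we take the first such ray. The new edges have lengths at least
$\Delta^\pm\ge1$, which proves the claim.

For large $n$ and $1\le k<n$, prescribe
$$
 \Delta^\pm={3\over2}\pm{n^{1/4}\over2}
 \left(b\Big({k+1\over n}\Big)-b\Big({k\over n}\Big)\right).
$$
After scaling, these paths satisfy the hypotheses of Theorem
\ref{transfer} with $\ep^2={2\over3}n^{-3/4}$. So a solution
exists, and it is a limit of measurable functions of $b$. The bound
on $f$ is the limit of Lemma \ref{vertex}(c).
\end{proof}

\begin{cor}\label{random}
Consider random legal paths of $n$ steps, and positive numbers
$a_n,z_n$ with $\ep^2=z_n/a_n\to0$. Suppose that
$P_{\lfloor nt\rfloor}/(2a_n)\Rightarrow t$ and
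$Z_{\lfloor nt\rfloor}/z_n\Rightarrow B(t)$. Suppose also that the
scaled paths satisfy (\ref{holder}), with some $\beta\in(1/3,1)$
and a tight sequence of random constants $A$. Then
$y_{\lfloor nt\rfloor}/\sqrt{a_nz_n}\Rightarrow X(t)$.
\end{cor}

\begin{proof}
Pass to a subsequence along which $A$ and the two processes
converge jointly in law. By Skorokhod's representation we may
assume that they converge almost surely. Now apply Theorem
\ref{transfer}.
\end{proof}

For example, let the pairs $(\Delta^+,\Delta^-)\in[1,2]^2$ be
i.i.d., with both means equal to $v$ and with $\Delta^+-\Delta^-$
of variance $\sigma^2>0$. Donsker's theorem and Kolmogorov's
criterion give the hypotheses, with $a_n=vn$ and $z_n=\sigma\sqrt
n$. So for this walk
$n^{-3/4}y_{\lfloor nt\rfloor}\Rightarrow\sqrt{v\sigma}\,X(t)$.

\section{The rancher}\label{rancher}

The constant in the limit comes from the effect of one kick on a
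ranch that is a half-line. For $\varphi\in(0,\pi)$ define complex
numbers by
$$
 \zeta_1=e^{i\varphi},\qquad
 \zeta_{j+1}=\zeta_j+e^{i(\arg\zeta_j)/2},
$$
and put $G_j(\varphi)=|\zeta_j|-\mbox{Re}\,\zeta_j$. We will see
that $G_j$ increases to a bounded positive function $G$. Let
$\sigma^2=\pi^{-1}\int_0^\pi G(\varphi)^2d\varphi$.

\begin{thm}\label{main}
Let $1/3<\theta<1$, and run the $p$-rancher for $n$ steps with
$p=n^{-\theta}$. Then
$$
 \left({u_{\lfloor nt\rfloor}\over n},\
 {y_{\lfloor nt\rfloor}\over n^{3/4}p^{1/4}}\right)
 \Rightarrow\left(t,\ \sqrt\sigma\,X(t)\right).
$$
In particular $n^{-3/4}p^{-1/4}w_n$ converges in law to
$\sqrt\sigma\max|X|$, which is almost surely positive and finite.
\end{thm}

Here $Z$ is not a martingale, since its increments depend on the
lengths of the edges at the tip. The idea of the proof is to group
each kick with the calm steps after it. At a typical kick both
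edges have length at least of order $1/p$. The change in $Z$ over
the group is then an odd function of the kick, up to an error of
about $p$. The errors add up to about $np^2$, which is small
compared with $\sqrt{np}$ when $\theta>1/3$.

\begin{proof}
{\it Calm steps.} After a calm step $x_k$ is no longer a vertex,
and $T_{k+1}\subset T_k$. By (\ref{onestep}),
\begin{equation}\label{calm}
 \cos(g_k/2)\le\Delta^\pm\le\cos(g_k/2)+H(\ell_k^\pm,g_k),
\end{equation}
where
\begin{align*}
 H(r,g)&=\sqrt{r^2+2r\cos(g/2)+1}-r-\cos(g/2)\\
 &={\sin^2(g/2)\over\sqrt{r^2+2r\cos(g/2)+1}+r+\cos(g/2)} .
\end{align*}

After $j$ consecutive calm steps, the tip is at distance at least
$j/\sqrt2$ from the ranch it started with. Indeed, that ranch lies
behind the line perpendicular to the first step. While $g\ge\pi/2$,
the nesting of the cones keeps each step within $\pi/4$ of the
first. Once $g<\pi/2$, each step increases the distance to every
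point of the ranch by at least $\cos(\pi/4)$. So $\ell^\pm\ge
j/\sqrt2$ after $j$ calm steps. Using also $\Delta^\pm\le1$, we see
that the $j$th step of a calm run satisfies
\begin{equation}\label{calmZ}
 |Z_{k+1}-Z_k|\le Cg_k^2/j .
\end{equation}

The sequence $\zeta_j$ consists of calm steps taken after a kick
from the negative real axis, and the angle at its tip is
$\arg\zeta_j$. So $\arg\zeta_j$ decreases,
$|\zeta_j|\ge r_j:=\max(1,(j-1)/\sqrt2)$, and
\begin{equation}\label{ideal}
 0\le G_{j+1}-G_j=H(|\zeta_j|,\arg\zeta_j)\le{G_j\over4r_j^2} .
\end{equation}
As $G_1=1-\cos\varphi$, this proves our claims about $G$.

{\it The angle at the tip.} Let $\Lambda=\log n$. We write
$a\lesssim b$ if $|a|\le\Lambda^Cb$ for large $n$. Run the walk up
to time $3n$. We work on the event that every interval of $m$ steps
contains at most $2pm+\Lambda^2$ kicks, for every $m$. Its
probability tends to $1$ by Chernoff's bound. No step changes $Z$
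by more than $2$, so (\ref{calmZ}) gives
\begin{equation}\label{crude}
 |Z_l-Z_k|\le C\Lambda^3(1+p(l-k)).
\end{equation}
Let $\ell_m=\min(\ell_m^+,\ell_m^-)$. We show by induction on $m$
that
\begin{equation}\label{angle}
 g_m^2\le\Lambda^4(1/\ell_m+p).
\end{equation}
Assume this at all times before $m$. A calm step has
$1-\Delta^\pm\le g^2/8$, and summing over calm runs gives
\begin{equation}\label{clock}
 0\le(l-k)-(L_l^\pm-L_k^\pm)\le C\Lambda^7(1+p(l-k)),
 \qquad k<l\le m.
\end{equation}
We may assume $g_m>0$. Let $x_k$ be the neighbor of $x_m$ with the
larger index, and $\ell=|x_m-x_k|\ge\ell_m$. By Lemma
\ref{vertex}(a) and (\ref{clock}), $p(m-k)\le2p\ell+1$. By Lemma
\ref{vertex}(b) and (\ref{crude}), $g_m^2\ell\le
C\Lambda^3(1+p\ell)$. This proves (\ref{angle}) for large $n$, and
with it (\ref{clock}) at all times.

{\it The martingale.} Let the kicks be made from times
$m_1<m_2<\cdots$, and let $J_i=m_{i+1}-m_i$. Let $\psi_i$ be the
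angle of the $i$th kick, measured counterclockwise from the
midpoint of the arc, and put $\varphi_i=|\psi_i|+g_{m_i}/2$. Given
the path up to time $m_i$, the variables $\sgn\psi_i$, $\varphi_i$
and $J_i$ are independent. The first is a fair sign, the second is
uniform on $(g_{m_i}/2,\pi)$, and the third is geometric with mean
$1/p$. So
$$
 S_j=-\sum_{i\le j}\sgn(\psi_i)\,G_{J_i}(\varphi_i)
$$
is a martingale with bounded increments. The conditional variance
of the $i$th increment is $\sigma^2+o(1)+O(g_{m_i})$. By
(\ref{angle}) we have $g_{m_i}^2\lesssim1/J_{i-1}+p$, and
$\ev[1/J_i]\lesssim p$. With $N=np$, the martingale central limit
theorem gives $S_{\lfloor Nt\rfloor}/(\sigma\sqrt N)\Rightarrow
B(t)$ on $[0,2]$. Burkholder's inequality and Kolmogorov's
criterion give tight random constants $A'$ with
$$
 |S_j-S_i|\le A'\sqrt N\,((j-i)/N)^{2/5},\qquad i<j\le2N .
$$

Let $\nu(k)$ be the number of kicks among the first $k$ steps, so
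that $\nu(\lfloor nt\rfloor)/N\Rightarrow t$. Apply Lemma
\ref{kick} below to each completed group, and (\ref{calmZ}) to the
last one. Since $\ell_{m_i}\ge(J_{i-1}-1)/\sqrt2$, with probability
tending to $1$ we have
$$
 \max_{k\le n}|Z_k-S_{\nu(k)}|\lesssim1+\sum_{i\le2N}(1/J_i+p).
$$
The mean of the right side is $\lesssim1+np^2$. As
$1/3<\theta<1$, for some $c>0$ the left side is at most
$n^{-c}\sqrt N$ with probability tending to $1$. Therefore
$Z_{\lfloor nt\rfloor}/(\sigma\sqrt N)\Rightarrow B(t)$.

By (\ref{clock}), $P_{\lfloor nt\rfloor}/(2n)\Rightarrow t$ and
$\nu(l)-\nu(k)\le2p(P_l-P_k)+\Lambda^C$. Since $N$ is a power of
$n$, the bound on $S_j-S_i$ yields (\ref{holder}) with $\beta=2/5$
and tight $A$. Corollary \ref{random}, with $a_n=n$ and
$z_n=\sigma\sqrt N$, gives the limit of $y$. The limit of $u$
follows from Lemma \ref{vertex}(c).
\end{proof}

The following lemma uses the notation of this proof, and holds on
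the same event.

\begin{lemma}\label{kick}
Suppose that a kick of angle $\psi$ is made from $x_m$ and followed
by $J-1$ calm steps, where $m+J\le3n$. Let $\varphi=|\psi|+g_m/2$
and $L=\min(\ell_m,1/p)$. Then
$$
 Z_{m+J}-Z_m+\sgn(\psi)\,G_J(\varphi)\ \lesssim\ {1\over1+L} .
$$
\end{lemma}

\begin{proof}
The left side is $\lesssim1$ by (\ref{calmZ}), so we may assume
$L\ge8$. By symmetry we take $\psi>0$. By (\ref{angle}),
$g_m^2\lesssim1/L$. If $\varphi\le g_m$, the kick does not enlarge
the cone, and (\ref{onestep}), (\ref{calmZ}) and (\ref{ideal}) show
that both $Z_{m+J}-Z_m$ and $G_J(\varphi)$ are $\lesssim g_m^2$. So
suppose $\varphi>g_m$.

Use complex coordinates with $e_m^+=1$, and let $a_j=x_{m+j}-x_m$.
Then $a_1=\zeta_1$, and $R_m-x_m$ lies in the lower half-plane. Let
$j_*$ be the largest $j\le\min(J,L/4)$ such that $\arg
a_1,\ldots,\arg a_j$ all exceed $g_m$. For $j\le j_*$ the right
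neighbor of the tip is $x_m$. Writing $e_{m+j}^+=e^{i\delta_j}$, we
have
$$
 g_{m+j}=\arg a_j-\delta_j,\qquad
 0\le\delta_j\le\arg(a_j+\ell_m^+)\le2\,\mbox{Im}\,a_j/L .
$$
By (\ref{angle}), $g_{m+j}\lesssim j^{-1/2}$. Since
$\mbox{Im}\,a_j\le j(g_{m+j}+\delta_j)$ and $j\le L/4$, we get
$\mbox{Im}\,a_j\le2jg_{m+j}$, and so $\delta_j\lesssim\sqrt j/L$.

For $j<j_*$ the calm step is $a_{j+1}=a_j+e^{i(\arg
a_j+\delta_j)/2}$. Both $|a_j|$ and $|\zeta_j|$ are at least $r_j$,
so their arguments differ by at most $\pi|a_j-\zeta_j|/(2r_j)$.
Hence
$$
 |a_{j+1}-\zeta_{j+1}|\le\left(1+{\pi\over4r_j}\right)
 |a_j-\zeta_j|+{\delta_j\over2} .
$$
As $\pi\sqrt2/4<3/2$, iterating gives, for $j\le j_*$,
\begin{equation}\label{close}
 a_j-\zeta_j\lesssim j^{3/2}/L,\qquad
 g_{m+j}-\arg\zeta_j\lesssim j^{1/2}/L .
\end{equation}

By (\ref{onestep}), the kick decreases $Z$ by
$1-\cos\varphi+O(1/L)$. For $j<j_*$ the left edge has length at
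least $L/2$, and the upper bound in (\ref{calm}) is an equality for
$\Delta^-$. So the step from $a_j$ decreases $Z$ by
$$
 H(|a_j|,g_{m+j})+O(g_{m+j}^2/L).
$$
For $r\ge1$ we have $\partial_gH=O(g/r)$ and
$\partial_rH=O(g^2/r^2)$. By (\ref{close}) and (\ref{ideal}), this
decrease differs from $G_{j+1}-G_j$ by $\lesssim1/(jL)$. Summing
proves the lemma with $j_*$ in place of $J$.

If $j_*<J$, then either $j_*=\lfloor L/4\rfloor$, or $\arg
a_{j_*}\le2\arg a_{j_*+1}\le2g_m$. In both cases $g_{m+j_*}$ and
$\arg\zeta_{j_*}$ are $\lesssim L^{-1/2}$. Neither angle increases
afterwards. By (\ref{calmZ}) and (\ref{ideal}), the remaining
increments of $Z$ and of $G_j$ add up to $\lesssim1/L$.
\end{proof}

\section{The extremal investor}\label{investor}

The second model of \cite{ABV} describes a log price $Y_k$. Let
$r_k^{\max}$ and $r_k^{\min}$ be the largest and the smallest of
the slopes $(Y_k-Y_j)/(k-j)$, $j<k$. Set $Y_0=Y_1=0$ and
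$$
 Y_{k+1}=Y_k+{r_k^{\max}+r_k^{\min}\over2}+\xi_k .
$$
The $\xi_k$ are independent. Each is a standard Gaussian with
probability $p$ (a kick), and is $0$ otherwise (a calm step). For
$p=1$ this is the critical extremal investor.

\begin{thm}\label{invthm}
Let $1/3<\theta<1$ and $p=n^{-\theta}$. Then
$$
 {Y_{\lfloor nt\rfloor}-tY_n\over n^{3/4}p^{1/4}}\Rightarrow
 \left({12\over\pi^2}\right)^{1/4}X(t).
$$
\end{thm}

\begin{proof}
We follow Section \ref{rancher}, on the same event, and we also
require $|\xi_k|\le\Lambda$ for $k\le3n$. Interpolate $Y$ linearly,
and put $Z_k=\En_k(Y)$ and $g_k=r_k^{\max}-r_k^{\min}$. Let
$\ell_k^+$ and $\ell_k^-$ be the durations of the last edges of the
majorant and the minorant, and let $\ell_k$ be the smaller one.

{\it One step.} After a step of slope $v$, the derivative of the
majorant is obtained by appending $v$ to the old derivative and
projecting in $L^2$ onto the cone of nonincreasing functions. So
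its energy grows by $v^2/2-\mu^+$, where $2\mu^+$ is the squared
distance to that cone. We have
$$
 {\ell^+\over\ell^++1}\left((v-r^{\min})^+\right)^2\le2\mu^+\le
 \left((v-r^{\min})^+\right)^2 .
$$
For the lower bound keep only the constraint on the last edge and
the new step. It is attained if that edge keeps its left endpoint.
For the upper bound replace $v$ by $\min(v,r^{\min})$. The minorant
is symmetric, and $Z$ changes by $\mu^--\mu^+$.

A calm step does not increase $g$, and increases $\ell^\pm$ by at
least $1$. So (\ref{calmZ}) holds. A kick increases $g$ by at most
$|\xi|$, and changes $Z$ by at most $(g+|\xi|)^2$.

{\it The gap.} Apply Lemma \ref{vertex}(b) to the legal path
$(k,\alpha Y_k)$ and let $\alpha\to0$. This gives
$g_m^2\ell_m\le2|Z_m-Z_{m-\ell_m}|$. Suppose that $g\le\Lambda^4$
before time $m$. Then up to time $m$ we have
$Z_l-Z_k\lesssim1+p(l-k)$, and hence
\begin{equation}\label{gap}
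 g_k^2\lesssim1/\ell_k+p .
\end{equation}
The last $\lfloor1/p\rfloor$ steps contain at most $\Lambda^2+2$
kicks. So they either reach back to the start, or contain a calm
run of length at least $p^{-1/2}$, at whose end $g\le1$. Thus
$g_m\le1+\Lambda(\Lambda^2+2)\le\Lambda^4$. By induction
(\ref{gap}) always holds.

{\it One kick.} Put
$$
 \zeta_j={\varphi\,\Gamma(j+1/2)\over\Gamma(3/2)\,\Gamma(j)},
 \qquad G_j(\varphi)={\zeta_j^2\over2j} .
$$
Then $\zeta_1=\varphi$ and $\zeta_{j+1}=(1+1/(2j))\zeta_j$. Also
$G_{j+1}-G_j=(\zeta_j/j)^2/(8j+8)$, and
$G_j(\varphi)\uparrow2\varphi^2/\pi$. We claim that Lemma
\ref{kick} holds with these $G_j$ and with $\psi=\xi_m$.

As before we may assume $L\ge8$, $\psi>0$ and $\varphi>g_m$.
Subtract a linear function so that $r_m^{\min}=0$, and let
$a_j=Y_{m+j}-Y_m$. Define $j_*$ as before, with $a_j/j$ in place of
$\arg a_j$. For $j\le j_*$ we have $r_{m+j}^{\max}=a_j/j$ and
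$\delta_j:=r_{m+j}^{\min}\in[0,a_j/L]$. By (\ref{gap}) this gives
$\delta_j\lesssim\sqrt j/L$. The calm step is
$a_{j+1}=(1+1/(2j))a_j+\delta_j/2$, so (\ref{close}) holds with
$\zeta_j/j$ in place of $\arg\zeta_j$.

The kick decreases $Z$ by $\varphi^2/2+O(\varphi^2/L)$. For $j<j_*$
the step from $a_j$ decreases $Z$ by
$g_{m+j}^2/(8j+8)+O(g_{m+j}^2/L)$, which differs from $G_{j+1}-G_j$
by $\lesssim1/(jL)$. If $j_*<J$, then $j_*=\lfloor L/4\rfloor$ or
$a_{j_*}/j_*\le2g_m$. So $g_{m+j_*}$ and $\zeta_{j_*}/j_*$ are
$\lesssim L^{-1/2}$, and the remaining increments add up to
$\lesssim1/L$. This proves the claim.

{\it Conclusion.} Define the martingale $S$ as before, with
$\varphi_i=|\xi_{m_i}|+\min(g_{m_i},1)/2$. The truncation does not
affect the claim, since $g_m>1$ implies $L\lesssim1$. The
increments of $S$ have bounded moments of every order. Their
conditional variances are $\sigma^2+o(1)+O(g_{m_i})$, where now
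$\sigma^2=3(2/\pi)^2=12/\pi^2$. The argument for Theorem \ref{main}
gives $Z_{\lfloor nt\rfloor}/(\sigma\sqrt N)\Rightarrow B(t)$, and
$$
 |Z_l-Z_k|\le A\sqrt N\left(((l-k)/n)^{2/5}+n^{-c}\right)
$$
with tight $A$ and some $c>0$. This extends to noninteger times,
because part of a step changes $Z$ by $\lesssim1$.

Finally take the planar path $(t,\alpha Y_t)$, $t\le n$, with
$\alpha=n^{-3}$. Subdivide its steps finely enough for the second
condition in (\ref{holder}). The slopes of $Y$ are at most
$n\Lambda$ in absolute value. So at time $t$ this path has
perimeter $2t+o(1)$, and the lengths of its two sides differ by
$\alpha^2(Z_t+o(1))$. Apply Theorem \ref{transfer} with
$\ep^2=\alpha^2\sigma\sqrt N/n$, as in Corollary \ref{random}.
\end{proof}

\section{Questions}\label{questions}

\begin{ques}
Does the rancher with $p=1$ converge to a multiple of $X$? By
Corollary \ref{random} it suffices to prove a law of large numbers
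for $P$, and an invariance principle with the bound (\ref{holder})
for $Z$.
\end{ques}

\begin{ques}
Do Theorems \ref{main} and \ref{invthm} hold for all
$\theta\in(0,1)$? The threshold $1/3$ comes from adding the errors
of Lemma \ref{kick} in absolute value. By reflection, each of them
has a symmetric law.
\end{ques}

\begin{ques}
Can the law of $X(1/2)$, or of $\max|X|$, be computed?
\end{ques}

\begin{ques}
What replaces the equation $\En_t(X)=B(t)$ in higher dimensions?
\end{ques}

\end{document}
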